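# Minimax optimal quantum superresolution via prolate mode sorting: a square-root law for arbitrary incoherent objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of an arbitrary incoherent object from $n$ photons that have passed a circular aperture, when any quantum measurement is allowed. Sorting photons into spatial modes is known to beat a camera for point sources and for moments of very small objects. The quantum limit for the object itself, and a measurement approaching it, have remained open. We determine both in the minimax sense. In every dimension, and for every bounded loss that is Lipschitz in total variation, $n$ optimally measured photons are worth $n^2$ camera photons, up to factors polynomial in $\log n$, the inverse accuracy and a size parameter of the field of view. One single-photon measurement attains this limit for all losses. Recovering the spectrum of an object of radius $\Delta$ up to $s$ times the diffraction cut-off takes $\exp((2+o(1))\Delta\Phi(s))$ photons, where $\Phi$ is an explicit elliptic integral, whereas a camera needs $\exp((4+o(1))\Delta\Phi(s))$. We also obtain the minimax Wasserstein risk with its sharp constant, and we attain the optimal bandwidth without knowing $\Delta$.

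## 1 Introduction

We work with the standard model of diffraction-limited imaging by weak incoherent light [15, 18]. The unknown object is a probability measure $\mu$ on $\mathbb R^d$, and we receive $n$ photons in the state $\rho_\mu^{\otimes n}$, where

$$
\rho_\mu=\int|\psi_x\rangle\langle\psi_x|\,d\mu(x),\qquad \psi_x=\psi(\cdot-x).\tag{1}
$$

Here $\psi\in L^2(\mathbb R^d)$ is the unit vector whose Fourier transform is a positive constant on the closed unit ball $B$ and zero elsewhere. This describes a slit for $d=1$ and a clear circular aperture for $d=2$. A camera records the positions of the photons, that is, $n$ independent draws from the density

$$
p_\mu=\psi^2*\mu.\tag{2}
$$

The Fourier transform of $\psi^2$ vanishes outside $2B$, so frequencies beyond the cut-off $2$ are not transmitted. If $\mu$ has bounded support, analytic continuation still determines them, but their recovery is severely ill-posed.

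A camera is only one of many possible measurements. Tsang, Nair and Lu [18] discovered that sorting the light into spatial modes estimates the distance between two close point sources far more accurately. Their result has been extended to the moments of objects whose radius tends to zero [14, 15, 25]; see [9] for a recent survey. Tan and Tsang [13, Section V] single out as an important problem "to find the quantum limit to the reconstruction of the object intensity $G$, rather than just its moments, as well as the measurement to approach it".

We solve this problem for the model (1) in the minimax sense, assuming only that $\mu$ is supported in a bounded field of view. Our measurement tests each photon against a prolate mode of the field of view, or against a superposition of two such modes. Theorem 3.6 compares it with the camera through one deterministic inverse problem: the camera corresponds to the noise level $n^{-1/2}$ and our measurement to the noise level $n^{-1}$. No measurement, even a joint one on all photons, improves this exponent.

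The comparison leads to explicit limits. Put

$$
\Phi(s)=\int_1^s\sqrt{\frac{s^2-t^2}{t^2-1}}\,dt,\qquad s>1.\tag{3}
$$

Let $n_Q$ and $n_C$ be the numbers of photons that the best measurement and the camera need to recover all frequencies $|\omega|\le2s$ of an object of radius $\Delta$. We prove that

$$
\log n_Q\sim2\Delta\Phi(s),\qquad \log n_C\sim4\Delta\Phi(s)
$$

as $\Delta s\to\infty$ with $s$ bounded away from $1$. The advantage of mode sorting is therefore not confined to small objects: at a fixed superresolution factor $s$, the ratio $n_C/n_Q$ grows exponentially in $\Delta$. At a fixed photon budget, however, the gain in resolution is asymptotically at most two.

The main step is the construction of observables with small variance. Suppose that a band-limited function has size $1$ on the field of view and size $M$ elsewhere. A camera estimates its mean with variance about $M^2$ per photon. We show that essentially the same mean belongs to an observable whose variance is only about $M$. The kernel of this observable comes from the Ohsawa–Takegoshi extension theorem.

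Section 2 defines the risks and reviews what is known. Section 3 introduces the measurement and proves the general comparison. Section 4 derives the sharp resolution limits and treats an unknown radius, and Section 5 concludes.

## 2 Minimax risks and known results

Let $\mathcal P(K)$ be the set of probability measures on the field of view $K$, and let $u$ be the uniform distribution on $K$. We write $d_{TV}(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$.

**Assumption 1 (Field of view).** For some $R\ge2$, the compact set $K\subset RB$ is a union of convex bodies, each containing a ball of radius $1/R$.

**Assumption 2 (Loss).** The actions form a measurable space $\mathcal A$. The loss $\ell:\mathcal P(K)\times\mathcal A\to[0,1]$ is measurable in the action, and $|\ell(\mu,a)-\ell(\nu,a)|\le d_{TV}(\mu,\nu)$.

After scaling, this covers the Wasserstein distance $W_1$, errors in bounded linear functionals, and the $L^p$-error in the image that a larger aperture would form. The quantum minimax risk is

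$$
\mathcal R_Q(n)=\inf_E\sup_{\mu\in\mathcal P(K)}\int\ell(\mu,a)\operatorname{tr}\big(\rho_\mu^{\otimes n}E(da)\big),
$$

where $E$ runs over all positive operator-valued measures on $\mathcal A$. Adaptive and collective measurements are thus included. The camera risk $\mathcal R_C(n)$ is the minimax risk of randomized decisions based on $n$ draws from (2).

We write $\mathcal F\mu(\omega)=\int e^{-i\omega\cdot x}d\mu(x)$ and call the support of $\mathcal Fg$ the *spectrum* of $g$. Let $\mathcal E$ be the space of bounded real functions with spectrum in $2B$. For a signed measure $\delta$ put

$$
\|\delta\|_*=\sup\Big\{\Big|\int g\,d\delta\Big|:\ g\in\mathcal E,\ \|g\|_\infty\le1\Big\},
$$

where $\|g\|_\infty$ is the supremum over all of $\mathbb R^d$. Our benchmark is the error of optimal recovery at noise level $\eta$,

$$
r(\eta)=\sup_{\mu_0\in\mathcal P(K)}\ \inf_\pi\ \sup_{\nu\in\mathcal P(K):\,\|\nu-\mu_0\|_*\le\eta}\ \int\ell(\nu,a)\,\pi(da),\tag{4}
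$$

where $\pi$ runs over the probability measures on $\mathcal A$. Comparing statistical risks with such quantities at $\eta\asymp n^{-1/2}$ is a classical idea [3].

The closest earlier results concern objects of radius $\Delta\to0$. For fixed $k$, estimating the $k$-th moment to its natural accuracy $\Delta^k$ takes about $\Delta^{-2\lceil k/2\rceil}$ photons with mode sorting and about $\Delta^{-2k}$ with a camera. Quantum Cramér–Rao bounds match the first order [13, 14, 15, 25], and related estimators of generalized Fourier coefficients appear in [16]. Wang et al. [21] extend this picture to finitely many small clusters. These results already exhibit a square root, but through expansions in the size of the sources. For more general objects, Fisher information and semiparametric bounds are studied in [4, 17, 20, 22]. Such bounds are local, and they do not determine the worst-case error of a full reconstruction. To our knowledge, neither the minimax risk nor the exponent of $n_Q$ has been determined before.

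On the classical side, the role of prolate functions in extrapolation is well known [11], also for coherent objects under quantum noise [7]. An elliptic integral equivalent to (3) governs the decay of their eigenvalues [1]. Logarithmic stability estimates are given in [6], and the Wasserstein rate $\log\log n/\log n$ is known for Gaussian mixtures with bounded mixing distribution [24]. Our proofs do not rely on these results.

## 3 Prolate mode sorting and the square-root law

Assumptions 1 and 2 hold throughout this section. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line.

By the Paley–Wiener–Schwartz theorem, a function of polynomial growth has spectrum in $bB$ exactly when it extends to an entire function bounded by a polynomial times $e^{b|\operatorname{Im}z|}$. If it is bounded, then $|g(z)|\le\|g\|_\infty e^{b|\operatorname{Im}z|}$.

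The states (1) act on the space $\mathcal H$ of $L^2$-functions with spectrum in $B$, where

$$
\langle\psi_x,v\rangle=v(x)/\psi(0),\qquad v\in\mathcal H.\tag{5}
$$

The *symbol* of a bounded self-adjoint operator $A$ on $\mathcal H$ is the function $x\mapsto\langle\psi_x,A\psi_x\rangle$. Since $\|\psi_z\|\le e^{|\operatorname{Im}z|}$, it belongs to $\mathcal E$ and is bounded by $\|A\|$.

### 3.1 Band-limited functions

#### 3.1.1 Localization

Fix $L\ge R$ and put $m=\lceil C_0L\rceil$ and $\tau=1/(2m^2)$, with $C_0=C_0(d)$ sufficiently large. As $L\ge2$, constants can be absorbed into powers $L^C$. Take a Schwartz function $\varphi$ with spectrum in $B$ and $0\le\varphi\le\varphi(0)=1$, and define the window

$$
w(x)=1-\big(1-\varphi(x/(2m^3))\big)^m.
$$

Its spectrum lies in $\tau B$, and $0\le1-w\le2^{-m}$ on $RB$. Moreover $0\le w(x)\le m\varphi(x/(2m^3))$. Hence the product of $w$ with any fixed polynomial has $L^1$- and $L^\infty$-norms at most $L^C$.

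**Lemma 3.1.** *Let $g$ be real with spectrum in $2B$ and $|g(x)|\le(1+|x|)^{d+2}$.*

*(i) If $z\in\mathbb C^d$ and $\operatorname{dist}(z,K)\le m^{-4}$, then $|g(z)|\le L^C\|g\|_{L^1(u)}+e^{-L}$.*

*(ii) There is a real $\tilde g$ with spectrum in $(2-2\tau)B$ such that $\|\tilde g\|_{L^1(\mathbb R^d)}+\|\tilde g\|_\infty\le L^C$ and $|g-\tilde g|\le e^{-L}$ on $K$.*

*(iii) For $\mu,\nu\in\mathcal P(K)$ we have $|\int g\,d(\mu-\nu)|\le L^C\|\mu-\nu\|_*+2e^{-L}$.*

*Proof.* We have $g=g*V$ for a fixed Schwartz function $V$ with spectrum in $3B$. Thus $|g(z)|\le e^{CR}$ for complex $|z|\le4R$. By Cauchy's estimates on complex lines, the Taylor polynomial $Q$ of $g$ of degree $m$ satisfies

$$
|g(z)-Q(z)|\le\theta:=e^{CR}2^{-m},\qquad|z|\le2R.
$$

(i) Let $K'$ be one of the convex bodies in Assumption 1. Markov's inequality on a convex body of minimal width $\omega_0$ bounds the gradient of a polynomial of degree $m$ by $4m^2/\omega_0$ times its supremum [23]. Hence $|\nabla Q|\le2Rm^2\|Q\|_{C(K')}$ on $K'$. Iterating this in Taylor's formula gives $|Q|\le e\|Q\|_{C(K')}$ within complex distance $m^{-4}$ of $K'$.

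Now shrink $K'$ by the factor $1/(8R^2m^2)$ towards a point where $|Q|$ is maximal. On the resulting set, $|Q|\ge\frac12\|Q\|_{C(K')}$. Its $u$-measure is at least $(Rm)^{-C}$, so $\|Q\|_{C(K')}\le(Rm)^C\|Q\|_{L^1(u)}$. Consequently

$$
|g(z)|\le(Rm)^C\big(\|g\|_{L^1(u)}+\theta\big),
$$

with $C$ independent of $C_0$. For large $C_0$ we have $(Rm)^C\theta\le e^{-L}$.

(ii) Let $t_j=(1-m^{-2})\cos(j\pi/m)$ for $0\le j\le m$. Let $c_j$ be the Lagrange weights for which $p(1)=\sum_jc_jp(t_j)$ whenever $\deg p\le m$. Their signs alternate. With the Chebyshev polynomial $T_m$ we therefore get

$$
\sum_j|c_j|=T_m\big(1/(1-m^{-2})\big)\le\cosh2<4.
$$

The function $g_1(x)=\sum_jc_jg(t_jx)$ has spectrum in $(2-4\tau)B$ and satisfies $|g_1(x)|\le4(1+|x|)^{d+2}$. The same formula reproduces $Q$, so $|g-g_1|\le5\theta$ on $RB$. Take $\tilde g=wg_1$.

(iii) This follows from (ii), since $\tilde g\in\mathcal E$. ∎

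#### 3.1.2 Observables with small variance

We use the Ohsawa–Takegoshi theorem [10] in the following form. Let $\Psi$ be plurisubharmonic on $\mathbb C^N$. Every holomorphic function $f$ on $\{z_N=0\}$ for which the right-hand side below is finite has an entire extension $G$ with

$$
\int_{\mathbb C^N}\frac{|G|^2e^{-\Psi}}{(1+|z_N|^2)^2}\le C\int_{\{z_N=0\}}|f|^2e^{-\Psi}.\tag{6}
$$

The constant does not depend on $\Psi$. We apply the theorem to the diagonal of a product, a device used for multiplier ideals in [2].

**Theorem 3.2 (Observables with small variance).** *Let $g\in\mathcal E$ with $\|g\|_\infty\le1$, and put $\beta=\|g\|_{L^1(u)}+e^{-L}$. There is a self-adjoint operator $A$ on $\mathcal H$ with Hilbert–Schmidt norm at most $L^C$ such that, for all $x\in K$,*

$$
|\langle\psi_x,A\psi_x\rangle-g(x)|\le2e^{-L},\qquad\|A\psi_x\|^2\le L^C\beta.
$$

*Proof.* Take $\tilde g$ from Lemma 3.1(ii). The function $h=\frac12\log(\beta^2+|\tilde g|^2)$ is plurisubharmonic on $\mathbb C^d$. On $\mathbb C^d\times\mathbb C^d$ consider the weight

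$$
\Psi(z,\zeta)=h(z)+h(\zeta)+(d+1)\log(1+|z|^2).
$$

On the diagonal we have $|\tilde g(z)|^2e^{-\Psi(z,z)}\le(1+|z|^2)^{-d-1}$, which is integrable. Apply (6) successively to the $d$ coordinates of $\zeta-z$, adding the plurisubharmonic term $2\log(1+|\zeta_j-z_j|^2)$ to the weight after the $j$-th step. This gives an entire $G$ with $G(z,z)=\tilde g(z)$ and

$$
\int|G(z,\zeta)|^2e^{-h(z)-h(\zeta)}(1+|z|+|\zeta|)^{-C}\le C.
$$

Put $S(z)=\beta+\sup_{|z'-z|\le m^{-4}}|\tilde g(z')|$. The mean value inequality on a product of two balls of radius $m^{-4}$ yields

$$
|G(z,\zeta)|^2\le L^C(1+|z|+|\zeta|)^C\,S(z)S(\zeta).\tag{7}
$$

By Lemma 3.1(ii), and by Lemma 3.1(i) applied to $L^{-C}\tilde g$,

$$
S(z)\le L^Ce^{2(1-\tau)|\operatorname{Im}z|}\quad(z\in\mathbb C^d),\qquad S(x)\le L^C\beta\quad(x\in K).\tag{8}
$$

Thus $G$ has exponential type at most $1-\tau$ in each of its two arguments. The kernel

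$$
k(y,x)=\psi(0)^2\,w(y)w(x)\,\tfrac12\big(G(y,x)+\overline{G(x,y)}\big),\qquad x,y\in\mathbb R^d,
$$

is Hermitian, belongs to $\mathcal H$ in each argument, and has $L^2$-norm at most $L^C$. Let $A$ be its integral operator. By (5),

$$
A\psi_x=k(\cdot,x)/\psi(0),\qquad\langle\psi_x,A\psi_x\rangle=w(x)^2\tilde g(x).
$$

The second identity gives the bound on the symbol. The first, together with (7), (8) and the decay of $w$, gives $\|A\psi_x\|^2\le L^C\beta$ on $K$. ∎

#### 3.1.3 Correction of measures

The next lemma converts bounds involving the size of $g$ on $K$ into bounds in $\|\cdot\|_*$. It preserves positivity, which will allow us to treat general losses.

**Lemma 3.3.** *Let $\|\cdot\|$ be the norm of $L^1(u)$ or of $C(K)$. Suppose that $\mu,\nu\in\mathcal P(K)$ satisfy*

$$
\Big|\int g\,d(\mu-\nu)\Big|\le\varepsilon\|g\|+\eta\|g\|_\infty\qquad\text{for all }g\in\mathcal E.
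$$

*Then there is a measure $\xi_0\ge0$ on $K$ of mass at most $\varepsilon$, equal to $\varepsilon u$ in the case of $L^1(u)$, with the following property. For every finite measure $\xi\ge\xi_0$ on $K$, some $\mu'\in\mathcal P(K)$ satisfies*

$$
d_{TV}(\mu,\mu')\le2\xi(K),\qquad\|\mu'-\nu_\xi\|_*\le2\eta,\qquad\text{where }\nu_\xi=\frac{\nu+\xi}{1+\xi(K)}.
$$

*Proof.* Let $X$ be $L^1(u)$ or $C(K)$. Use the Hahn–Banach theorem to extend the functional $(g|_K,g)\mapsto\int g\,d(\mu-\nu)$ to $X\times\mathcal E$, dominated by $\varepsilon\|\cdot\|+\eta\|\cdot\|_\infty$. This gives $\mu-\nu=\delta'+\delta''$, where $\delta'$ has norm at most $\varepsilon$ in $X^*$ and $\|\delta''\|_*\le\eta$. Take $\xi_0=\varepsilon u$ or $\xi_0=|\delta'|$, respectively. In both cases $|\delta'|\le\xi$.

The measure

$$
\mu-\delta'+\xi=(1+\xi(K))\nu_\xi+\delta''
$$

dominates $\mu$ and has mass $Z\in[1,1+2\xi(K)]$. Let $\mu'$ be its normalization. Then $d_{TV}(\mu,\mu')\le1-1/Z$ and $\mu'-\nu_\xi=(\delta''-\delta''(K)\nu_\xi)/Z$. Finally, $|\delta''(K)|\le\eta$ because $1\in\mathcal E$. ∎

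### 3.2 The prolate sorter

Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $\rho_u$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. If $K$ is a ball, these are Slepian's generalized prolate spheroidal functions [11]. We interfere them in pairs, as is done for Hermite–Gaussian modes in [14].

**Definition 3.4 (Prolate sorter).** Given $n$ and $\varepsilon\in(0,\frac12]$, put $L=R+8\log(n/\varepsilon)$ and $D=\binom{m+d}{d}\le L^C$. Let $\mathcal V$ consist of the $D^2$ unit vectors

$$
e_j\quad(j\le D),\qquad\frac{e_j+e_l}{\sqrt2},\quad\frac{e_j+ie_l}{\sqrt2}\quad(j<l\le D).
$$

For each photon, choose $v\in\mathcal V$ uniformly at random and test whether the photon is in the mode $v$. Let $N_v$ be the number of detections in $v$, and write $P_v(\nu)=\langle v,\rho_\nu v\rangle$. A probability measure $\nu$ on $\mathbb R^d$ is *accepted* if

$$
\max_{v\in\mathcal V}\Big|\sqrt{D^2N_v/n}-\sqrt{P_v(\nu)}\Big|\le\frac{D^2}{\sqrt{n\varepsilon}}.
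$$

**Proposition 3.5.** *(i) The true object is accepted with probability at least $1-\varepsilon$, whether or not it is supported in $K$.*

*(ii) If $\mu,\nu\in\mathcal P(K)$ are both accepted, then some $\mu'\in\mathcal P(K)$ satisfies*

$$
d_{TV}(\mu,\mu')\le2\varepsilon,\qquad\Big\|\mu'-\frac{\nu+\varepsilon u}{1+\varepsilon}\Big\|_*\le\frac{L^C}{n\varepsilon^2}.
$$

*Proof.* (i) The count $N_v$ is binomial with parameters $n$ and $P_v/D^2$. From $(\sqrt a-\sqrt b)^2\le(a-b)^2/b$ we get $\mathbb E\big(\sqrt{D^2N_v/n}-\sqrt{P_v}\big)^2\le D^2/n$. Sum over $v$ and use Markov's inequality.

(ii) *Step 1: truncation.* Let $\Pi$ be the projection onto the span of $e_1,\dots,e_D$. The Taylor polynomial of degree $m$ of $x\mapsto\psi_x$ takes values in a fixed subspace of dimension at most $D$. On $K$, its remainder has norm at most $R^{m+1}/(m+1)!\le e^{-L}$. By the variational principle for eigenvalues, $\sum_{j>D}\lambda_j\le e^{-2L}$. Lemma 3.1(i), applied to the symbol of $1-\Pi$, gives

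$$
\|(1-\Pi)\psi_x\|\le L^Ce^{-L/2},\qquad x\in K.\tag{9}
$$

*Step 2: matrix entries.* Let $v\in\mathcal V$ lie in the span of $e_j$ and $e_l$. Lemma 3.1(i), applied to the symbol of $|v\rangle\langle v|$, bounds both $P_v(\mu)$ and $P_v(\nu)$ by $L^C(\lambda_j+\lambda_l)+e^{-L}$. By acceptance, their square roots differ by at most $L^C/\sqrt{n\varepsilon}$. Polarization now shows that the entries of $T=\rho_\mu-\rho_\nu$ satisfy

$$
|T_{jl}|\le\frac{L^C}{\sqrt{n\varepsilon}}\big(\lambda_j+\lambda_l+e^{-L}\big)^{1/2},\qquad j,l\le D.\tag{10}
$$

*Step 3: test functions.* Let $g\in\mathcal E$ with $\|g\|_\infty\le1$, and take $A$ and $\beta$ from Theorem 3.2. Then

$$
\sum_{j,l}|A_{jl}|^2\big(\lambda_j+\lambda_l+e^{-L}\big)=2\int\|A\psi_x\|^2du(x)+e^{-L}\|A\|_{HS}^2\le L^C\beta.
$$

By (10) and the Cauchy–Schwarz inequality, $|\operatorname{tr}(\Pi A\Pi T)|\le L^C\sqrt{\beta/(n\varepsilon)}$. By (9) and Theorem 3.2, the symbol of $\Pi A\Pi$ differs from $g$ on $K$ by at most $L^Ce^{-L/2}$. Since $e^{-L/2}\le(\varepsilon/n)^4$,

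$$
\Big|\int g\,d(\mu-\nu)\Big|\le L^C\Big(\sqrt{\frac{\|g\|_{L^1(u)}}{n\varepsilon}}+\frac1n\Big)\le\varepsilon\|g\|_{L^1(u)}+\frac{L^C}{n\varepsilon^2}.
$$

By homogeneity, Lemma 3.3 applies with $\xi=\varepsilon u$. ∎

### 3.3 Minimax risks

**Theorem 3.6 (Equivalent noise levels).** *There is $C=C(d)$ such that, for all $n\ge1$ and $\varepsilon\in(0,\frac12]$, the number $\Lambda=\varepsilon^{-2}(R+\log(n/\varepsilon))^C$ satisfies*

$$
r\Big(\frac1{\Lambda n}\Big)-\varepsilon\le\mathcal R_Q(n)\le r\Big(\frac\Lambda n\Big)+\varepsilon,
$$

$$
r\Big(\frac1{\Lambda\sqrt n}\Big)-\varepsilon\le\mathcal R_C(n)\le r\Big(\frac\Lambda{\sqrt n}\Big)+\varepsilon.
$$

*The prolate sorter, which does not depend on the loss, attains the upper bound on $\mathcal R_Q(n)$.*

*Proof.* It suffices to obtain additive errors $C\varepsilon$, since rescaling $\varepsilon$ only changes the exponent in $\Lambda$. Let $L=R+8\log(n/\varepsilon)$. We prove the four bounds in turn.

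*Step 1: quantum upper bound.* Choose an accepted $\hat\mu\in\mathcal P(K)$, or an arbitrary one if none is accepted. Put $\mu_0=(\hat\mu+\varepsilon u)/(1+\varepsilon)$. Draw the action from a law $\pi$ that attains the infimum in (4) up to $\varepsilon$, for this $\mu_0$ and $\eta=\Lambda/n$. The data take finitely many values, so these choices are measurable.

If the true $\mu$ is accepted, Proposition 3.5(ii) and Assumption 2 give $\int\ell(\mu,a)\pi(da)\le r(\Lambda/n)+3\varepsilon$. The complementary event has probability at most $\varepsilon$.

*Step 2: quantum lower bound.* Fix a procedure and an object $\mu_0$, and let $\pi$ be the law of the action under $\mu_0$. Suppose that $\|\nu-\mu_0\|_*\le\eta$. Since symbols belong to $\mathcal E$, the trace norm of $\rho_\nu-\rho_{\mu_0}$ is at most $\eta$. For the $n$-th tensor powers it is at most $n\eta$. The risk at $\nu$ is therefore at least $\int\ell(\nu,a)\pi(da)-n\eta$. Taking suprema over $\nu$ and $\mu_0$ gives $\mathcal R_Q(n)\ge r(\eta)-n\eta$.

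*Step 3: camera upper bound.* For $|\omega|\le2-2\tau$,

$$
\mathcal F(\psi^2)(\omega)=\frac{\operatorname{vol}(B\cap(B+\omega))}{\operatorname{vol}B}\ge\tau^d.
$$

Lemma 3.1(ii) and Fourier inversion thus imply

$$
\|\mu-\nu\|_*\le L^C\|\mathcal Fp_\mu-\mathcal Fp_\nu\|_{L^2(2B)}+2e^{-L}.
$$

The empirical characteristic function estimates $\mathcal Fp_\mu$ in $L^2(2B)$ with mean squared error at most $C/n$. Let $\hat\mu$ minimize the distance of $\mathcal Fp_{\hat\mu}$ to it, up to $n^{-1/2}$, over a countable weakly dense subset of $\mathcal P(K)$. With probability at least $1-\varepsilon$ we get $\|\hat\mu-\mu\|_*\le L^C/\sqrt{n\varepsilon}$. Now act as in Step 1, with $\mu_0=\hat\mu$ and $\eta=\Lambda/\sqrt n$.

*Step 4: camera lower bound.* We have $\psi(t)=c|t|^{-d/2}J_{d/2}(|t|)$. The positive zeros of the Bessel function $J_{d/2}$ are simple and form a uniformly separated set $\mathcal Z$. The standard asymptotics of $J_{d/2}$ and its derivative give

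$$
c\min\{1,\operatorname{dist}(|t|,\mathcal Z)\}\le(1+|t|)^{(d+1)/2}|\psi(t)|\le C.\tag{11}
$$

Every ball of radius $1/R$ contains a ball of radius $c/R$ on which $\operatorname{dist}(|\cdot|,\mathcal Z)\ge c/R$. Hence $p_u(t)\ge R^{-C}(1+|t|)^{-d-1}$. By (11), Lemma 3.1(iii) applies to $x\mapsto c(1+|t|)^{d+1}\psi(t-x)^2$. If $\|\nu-\mu_0\|_*\le\eta$, it yields

$$
|p_\nu(t)-p_{\mu_0}(t)|\le L^C(\eta+e^{-L})(1+|t|)^{-d-1}.
$$

Put $\nu'=(1-\varepsilon)\nu+\varepsilon u$ and $\mu_0'=(1-\varepsilon)\mu_0+\varepsilon u$. Then

$$
\chi^2(p_{\nu'},p_{\mu_0'})\le\int\frac{(p_\nu-p_{\mu_0})^2}{\varepsilon p_u}\le\varepsilon^{-1}L^C(\eta+e^{-L})^2.
$$

For $\eta=1/(\Lambda\sqrt n)$, with a large enough exponent in $\Lambda$, this is at most $C\varepsilon^2/n$. By Pinsker's inequality, the laws of the two samples are within $C\varepsilon$ in total variation. Let $\pi$ be the law of the action under $\mu_0'$. The risk at $\nu'$ is at least $\int\ell(\nu,a)\pi(da)-C\varepsilon$, and we conclude as in Step 2. ∎

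**Corollary 3.7 (Square-root law).** *There is $C'=C'(d)$ such that $N=\lceil n\,\varepsilon^{-4}(R+\log(n/\varepsilon))^{C'}\rceil$ satisfies*

$$
\mathcal R_Q(N)\le\mathcal R_C(n^2)+2\varepsilon,\qquad\mathcal R_C(N^2)\le\mathcal R_Q(n)+2\varepsilon.
$$

*Proof.* Write $\Lambda_n$ for the factor in Theorem 3.6. For large $C'$ we have $N\ge n\Lambda_{n^2}\Lambda_{N^2}$. Both claims follow because $r$ is nondecreasing. ∎

**Remark 3.8.** The corollary is informative when the photon number exceeds a power of $R/\varepsilon$. This is the regime of superresolution, where the cost is exponential. Because of the factor $\varepsilon^{-4}$, there is no conflict with the parametric rate for a fixed transmitted frequency.

## 4 Sharp resolution limits

From now on $K=\Delta B$, so Assumption 1 holds with $R=2+\Delta+1/\Delta$. The radius may depend on $n$.

**Assumption 3 (Object size).** As $n\to\infty$, $\log(\Delta+1/\Delta)=o(\log n)$.

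By (3), $\Phi$ is continuous, $\Phi(1+)=0$, and $\Phi(s)/s$ is increasing. Moreover $\Phi(s)\le s\log(2s)$, and $\Phi(s)\sim s\log s$ as $s\to\infty$. For $M>1$ define $s_M>1$ by

$$
2\Delta\Phi(s_M)=\log M.\tag{12}
$$

Under Assumption 3, and for $\log M\asymp\log n$,

$$
\Delta s_M\to\infty,\qquad\Delta s_M=M^{o(1)},\qquad s_{M^{1+o(1)}}\sim s_M.\tag{13}
$$

Indeed, if $\Delta s_M$ stayed bounded along a subsequence, (12) would give $\log M=O(\log R)$. The other two claims follow from the monotonicity of $\Phi(s)/s$, which in particular gives $\Delta s_M\le2\Delta+C\log M$.

### 4.1 The effective bandwidth

We will show that the noise level $1/M$ amounts to knowing the spectrum up to the frequency $2s_M$. Both directions rest on one extremal function.

**Lemma 4.1.** *For $s>1$ there is a continuous subharmonic function $U=U_s$ on $\mathbb C$ with the following properties, where $z=x+iy$.*

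*(i) $|y|\le U(z)\le|y|+\Phi(s)$.*

*(ii) $U(z)\ge s|y|/\sqrt{1+y^2}$ and $U(iy)\le s|y|$.*

*(iii) $U(z)\le3s\operatorname{dist}(z,[-1,1])^{1/2}$ whenever this distance is at most $1$.*

*(iv) If $f$ is subharmonic on $\mathbb C$, $f\le0$ on $[-1,1]$ and $f(z)\le|y|+\Phi(s)$, then $f\le U$.*

*Proof.* In the upper half-plane, let $q(z)=\sqrt{(s^2-z^2)/(1-z^2)}$ with $\operatorname{Re}q>0$, and put $U(z)=\operatorname{Im}\int_0^zq$. Extend $U$ by continuity and by $U(\bar z)=U(z)$. On the real axis $U$ is even. It vanishes on $[0,1]$, increases on $[1,s]$, and equals $\Phi(s)$ on $[s,\infty)$.

Since $\partial_yU=\operatorname{Re}q>0$ for $y>0$, the functions $U(x+i(|y|+t))$ are subharmonic and decrease to $U$ as $t\downarrow0$. Thus $U$ is subharmonic. It is harmonic across $1<|x|<s$, where $\operatorname{Re}q=0$.

As $q(z)-1=O(|z|^{-2})$, the function $U-y$ is bounded in the upper half-plane. It is therefore the Poisson integral of its boundary values, which proves (i).

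These boundary values are even and nondecreasing in $|x|$, so $U(x+iy)\ge U(iy)$. Now (ii) follows from $s/\sqrt{1+t^2}\le q(it)\le s$.

For (iii), integrate the bound $|q(z)|\le1+s\operatorname{dist}(z,[-1,1])^{-1/2}$ from the nearest point of $[-1,1]$.

For (iv), note that $f-U$ is bounded above by (i). It is nonpositive on the real set $\{|x|\le1\}\cup\{|x|\ge s\}$ and subharmonic off this set. The maximum principle, with the exceptional boundary point $\infty$, gives $f\le U$. ∎

**Proposition 4.2 (Effective bandwidth).** *Let Assumption 3 hold, let $\log M\asymp\log n$, and fix $\gamma\in(0,1)$.*

*(i) For every fixed $k$, we have $|\mathcal F\mu(\omega)-\mathcal F\nu(\omega)|=o((\Delta s_M)^{-k})$, uniformly over $|\omega|\le2(1-\gamma)s_M$ and over $\mu,\nu\in\mathcal P(K)$ with $\|\mu-\nu\|_*\le1/M$.*

*(ii) Fix probability measures $\nu_1,\dots,\nu_J$ on $\mathbb R^d$ whose Fourier transforms agree on $B$. Let $\nu_j^b$ be the image of $\nu_j$ under $x\mapsto x/b$, where $b=2(1+\gamma)s_M$. For large $n$ there are $\mu_0,\dots,\mu_J\in\mathcal P(K)$ with*

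$$
\|\mu_j-\mu_0\|_*\le1/M,\qquad d_{TV}(\mu_j,\nu_j^b)\to0\qquad(1\le j\le J).
$$

*Proof.* Write $s=s_M$. Constants may now depend on $\gamma$.

(i) Let $\omega=-2\sigma\mathbf e$ with $|\mathbf e|=1$ and $0\le\sigma\le(1-\gamma)s$. If $\sigma\le1$, the difference is at most $2/M$, which suffices by (13).

Otherwise $s'=(1-\gamma/2)s>1$, and we put $U=U_{s'}$. By Lemma 4.1(ii), there is a small $y_0=y_0(\gamma)>0$ such that $U(z)-\sigma|y|\ge cs$ for $y_0\le|y|\le2y_0$. Let $\chi(y)$ be a smooth cut-off, equal to $1$ for $|y|\le y_0$ and to $0$ for $|y|\ge2y_0$.

For subharmonic $\Psi$, Hörmander's theorem [5, Theorem 4.4.2] solves $\bar\partial v=f$ with

$$
\int|v|^2e^{-\Psi}(1+|z|^2)^{-2}\le\int|f|^2e^{-\Psi}.
$$

Take $f=e^{2i\Delta\sigma z}\bar\partial\chi$ and $\Psi=4\Delta U+\log(1+|z|^2)$. Then

$$
\int|v|^2e^{-4\Delta U}(1+|z|^2)^{-3}\le Ce^{-c\Delta s}.\tag{14}
$$

The function $G=\chi e^{2i\Delta\sigma z}-v$ is entire. By (14), Lemma 4.1(i) and the mean value inequality, it is bounded by a polynomial times $e^{2\Delta|y|}$.

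Next, $v$ is holomorphic for $|y|<y_0$. Apply the mean value inequality to $v$ on discs of radius $(\Delta s)^{-2}$ with real centres. For centres in $[-1,1]$, Lemma 4.1(iii) gives $\Delta U\le3$ on the disc. For arbitrary centres we use Lemma 4.1(i) and $\Phi(s')\le(1-\gamma/2)\Phi(s)$. We obtain

$$
|G(x)-e^{2i\Delta\sigma x}|\le Ce^{-c\Delta s}\quad(|x|\le1),\qquad|G(x)|\le CM^{1-\gamma/2}(1+|x|)^3\quad(x\in\mathbb R).
$$

Thus $g(x)=G(\mathbf e\cdot x/\Delta)$ has spectrum in $2B$ and approximates $e^{-i\omega\cdot x}$ on $K$. Apply Lemma 3.1(iii), with $L=R+\log M=M^{o(1)}$, to the real and imaginary parts of $g/(CR^3M^{1-\gamma/2})$. This gives

$$
|\mathcal F\mu(\omega)-\mathcal F\nu(\omega)|\le Ce^{-c\Delta s}+M^{-\gamma/2+o(1)},
$$

and (13) completes the proof.

(ii) Obtain $\bar\nu_j\in\mathcal P(K)$ from $\nu_j^b$ by moving the mass outside $K$ to the origin. This mass tends to zero, since $b\Delta\to\infty$. We claim that

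$$
\theta:=\max_j\ \sup\Big\{\Big|\int g\,d(\bar\nu_j-\bar\nu_1)\Big|:\ g\in\mathcal E,\ \|g\|_{C(K)}\le1,\ \|g\|_\infty\le M\Big\}\to0.\tag{15}
$$

Let $g$ be as in (15). Put $s'=(1+\gamma/2)s$ and $\Delta'=\Delta/(1+\gamma/2)$, so that $2\Delta'\Phi(s')\ge\log M$. For $|x|\le\Delta-\Delta'$ and a real unit vector $\mathbf e$, Lemma 4.1(iv) with parameter $s'$ applies to

$$
\zeta\mapsto(2\Delta')^{-1}\log|g(x+\Delta'\zeta\mathbf e)|.
$$

Evaluating at imaginary $\zeta$ and using Lemma 4.1(ii) gives $|g(x+iy)|\le e^{2s'|y|}$ for all $y\in\mathbb R^d$. Hence $G=g(\cdot/b)$ satisfies

$$
|G(x+iy)|\le e^{\alpha|y|}\quad\text{for }|x|\le b(\Delta-\Delta'),\qquad\alpha=\frac{1+\gamma/2}{1+\gamma}<1.
$$

Since $b(\Delta-\Delta')\to\infty$, Montel's theorem shows that every sequence of such functions has a locally uniformly convergent subsequence. The limit $G_\infty$ is bounded on $\mathbb R^d$ and has spectrum in $\alpha B$. So $G_\infty=G_\infty*V$ for an even Schwartz function $V$ with spectrum in $B$. As $V*(\nu_j-\nu_1)=0$, we get $\int G_\infty\,d(\nu_j-\nu_1)=0$. By dominated convergence, $\int g\,d\bar\nu_j\to\int G_\infty\,d\nu_j$ along the subsequence. This proves (15).

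Lemma 3.3 now applies to each pair $(\bar\nu_j,\bar\nu_1)$, with the norm of $C(K)$, $\varepsilon=\theta$ and $\eta=\theta/M$. Let $\xi$ be the sum of the $J$ resulting measures $\xi_0$, and put $\mu_0=(\bar\nu_1)_\xi$. The lemma provides $\mu_j$ with $d_{TV}(\mu_j,\bar\nu_j)\le2J\theta$ and $\|\mu_j-\mu_0\|_*\le2\theta/M$. ∎

In the next two subsections we use Theorem 3.6 with $\varepsilon=(\Delta s_n)^{-2}$. By (13), $\varepsilon\to0$ and $\Lambda=n^{o(1)}$. It therefore remains to evaluate $r(1/M)$, for $M=n^{1+o(1)}$ in the quantum case and $M=n^{1/2+o(1)}$ for the camera.

### 4.2 The cost of superresolution

Let $F_Q(n,\Omega)$ and $F_C(n,\Omega)$ be the minimax risks of estimators $\hat\mu\in\mathcal P(K)$ under the loss $\sup_{|\omega|\le\Omega}|\mathcal F\hat\mu(\omega)-\mathcal F\mu(\omega)|$. Half of this loss satisfies Assumption 2.

**Theorem 4.3 (Resolution threshold).** *(i) Under Assumption 3, for every $\gamma\in(0,1)$,*

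$$
F_Q\big(n,2(1-\gamma)s_n\big)\to0,\qquad\liminf_{n\to\infty}F_Q\big(n,2(1+\gamma)s_n\big)\ge\tfrac12.
$$

*The same holds for $F_C$ with $s_{\sqrt n}$ in place of $s_n$.*

*(ii) Fix $\varepsilon_0\in(0,\frac12)$ and $\underline s>1$. Let $n_Q$ and $n_C$ be the least $n$ with $F_Q(n,2s)\le\varepsilon_0$ and $F_C(n,2s)\le\varepsilon_0$, respectively. If $s\ge\underline s$ and $\Delta s\to\infty$, then*

$$
\log n_Q\sim2\Delta\Phi(s),\qquad\log n_C\sim4\Delta\Phi(s).
$$

*Proof.* (i) For the upper bound, take the action $\mu_0$ in (4). Then use (13) and Proposition 4.2(i) with $\gamma/2$.

For the lower bound, let $|\omega_0|=1+\gamma/4$, and let $k$ be a Schwartz probability density with spectrum in $(\gamma/8)B$. The probability measures

$$
d\nu_\pm=k(x)\big(1\pm\cos(\omega_0\cdot x)\big)dx\tag{16}
$$

have Fourier transforms that agree on $B$ and differ by $1$ at $\omega_0$. Apply Proposition 4.2(ii) with $\gamma/4$. It gives two objects within $\|\cdot\|_*$-distance $1/M$ of a common centre. Their Fourier transforms differ by $1-o(1)$ at a frequency of modulus $2(1+\gamma/4)^2s_M$. By (13), this frequency eventually lies in the required range. Every randomized action has loss at least $\frac12-o(1)$ at one of the two objects.

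(ii) Fix a positive $t\ne1$ and let $n=\lceil\exp(2t\Delta\Phi(s))\rceil$. Then $\log n\gtrsim\Delta s\log(2s)$, while $|\log\Delta|\le\log(\Delta s)+\log s$. So Assumption 3 holds.

We have $\Phi(s_n)\sim t\Phi(s)$. Since $\Phi$ is continuous, increasing and asymptotic to $s\log s$, this implies $\liminf s_n/s>1$ for $t>1$ and $\limsup s_n/s<1$ for $t<1$. Part (i) and the monotonicity of the risk in $n$ give the claim for $n_Q$. For the camera, take $n=\lceil\exp(4t\Delta\Phi(s))\rceil$. ∎

For example, $\Phi(2)\approx1.89$. Doubling the resolution of a large object thus has the cost exponent $3.78\Delta$ with the sorter and $7.56\Delta$ with a camera.

### 4.3 Wasserstein loss

Let $\mathcal P_1$ be the set of probability measures on $\mathbb R^d$ with a finite first moment. A *fibre* is a set $\mathcal N=\{\nu\in\mathcal P_1:\mathcal F\nu=\mathcal F\mu\text{ on }B\}$ with $\mu\in\mathcal P_1$. Define

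$$
\kappa_d=\sup_{\mathcal N}\ \inf_{a\in\mathcal P_1}\ \sup_{\nu\in\mathcal N}W_1(a,\nu).
$$

This is the optimal error of recovering a measure from its exact Fourier transform on $B$. It is positive by (16). It is also finite: if $k$ is a Schwartz probability density with spectrum in $B$, then $\nu*k$ is the same throughout a fibre, and $W_1(\nu,\nu*k)\le\int|x|k(x)\,dx$. Appendix A shows that $\kappa_1=\pi/2$.

**Theorem 4.4 (Sharp Wasserstein risk).** *Let $\mathcal W_Q(n)$ and $\mathcal W_C(n)$ be the minimax risks of estimators $\hat\mu\in\mathcal P(\Delta B)$ under the loss $W_1(\hat\mu,\mu)$. Under Assumption 3,*

$$
\mathcal W_Q(n)\sim\frac{\kappa_d}{2s_n},\qquad\mathcal W_C(n)\sim\frac{\kappa_d}{2s_{\sqrt n}}.
$$

*In particular, $\mathcal W_Q(n)\sim\mathcal W_C(n^2)$.*

*Proof.* The loss $W_1/(2\Delta)$ satisfies Assumption 2, and $\Delta\varepsilon=o(1/s_n)$. By (13), it suffices to prove $2\Delta\,r(1/M)\sim\kappa_d/(2s_M)$. Fix $\gamma\in(0,1)$.

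*Step 1: upper bound.* Let $\mu_0,\nu\in\mathcal P(K)$ with $\|\nu-\mu_0\|_*\le1/M$. Dilate both by $b=2(1-\gamma)^2s_M$, keeping their names. They are now supported in $TB$, where $T=b\Delta\to\infty$.

Take a real Schwartz function $V$ with spectrum in $(1-\gamma)^{-1}B$ and $\mathcal FV=1$ on $B$, and put $f=V*(\nu-\mu_0)$. For every $k$, Proposition 4.2(i) gives $\|f\|_\infty=o(T^{-k})$. The decay of $V$ gives $|f(x)|\le C_k|x|^{-k}$ for $|x|\ge2T$. Hence, for large $n$ and uniformly in $\mu_0$ and $\nu$,

$$
|f(x)|\le\xi(x):=T^{-2}(1+|x|)^{-d-2}.
$$

Since $\int f=0$, the measure $\nu'=(\nu-f+\xi)/(1+\int\xi)$ is a probability measure. It belongs to the fibre of $(\mu_0+\xi)/(1+\int\xi)$, which does not depend on $\nu$. Moreover $W_1(\nu,\nu')\le\int|x|\,d|\nu-\nu'|=O(1/T)$.

So a single $a\in\mathcal P_1$ is within $\kappa_d+o(1)$ of all these $\nu$. Projecting $a$ onto $TB$ does not increase the distances. Undoing the dilation gives $2\Delta\,r(1/M)\le(\kappa_d+o(1))/b$.

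*Step 2: reduction to finitely many objects.* Let $0<\kappa<\kappa_d$, and take a fibre whose radius exceeds $\kappa$. Choose a $W_1$-dense sequence $(\nu_j)$ in it. Let $W^{(t)}$ be the transport distance for the cost $\min\{|x-y|,t\}$. We claim that, for some $J$,

$$
\max_{j\le J}W^{(J)}(a,\nu_j)\ge\kappa\qquad\text{for every probability measure }a.\tag{17}
$$

Otherwise, choose $a_J$ violating (17) for each $J$. Then $\int\min\{|x|,J\}\,da_J\le\kappa+\int|x|\,d\nu_1$, so $(a_J)$ is tight. A weak limit point $a$ satisfies $W^{(t)}(a,\nu_j)\le\kappa$ for all $t$ and $j$. Letting $t\to\infty$ gives $W_1(a,\nu_j)\le\kappa$ for all $j$, contrary to the choice of the fibre.

*Step 3: lower bound.* Apply Proposition 4.2(ii) to $\nu_1,\dots,\nu_J$, now with $b=2(1+\gamma)s_M$. We have $W^{(J)}\le W_1$ and $W^{(J)}\le Jd_{TV}$. So (17) gives

$$
\max_{1\le j\le J}W_1(a,\mu_j)\ge\frac{\kappa-o(1)}b,
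$$

uniformly in $a\in\mathcal P(K)$. By convexity of $W_1$, a randomized action is no better than its mean measure. Hence $2\Delta\,r(1/M)\ge(\kappa-o(1))/b$. Finally let $\kappa\uparrow\kappa_d$ and $\gamma\downarrow0$. ∎

**Remark 4.5.** If $\Delta=o(\log n)$, and in particular for fixed $\Delta$, the theorem reads

$$
\mathcal W_Q(n)\sim\kappa_d\,\Delta\,\frac{\log\big((\log n)/\Delta\big)}{\log n},\qquad\mathcal W_C(n)\sim2\,\mathcal W_Q(n).
$$

If $\Delta/\log n$ has a finite positive limit, then $\mathcal W_C/\mathcal W_Q$ tends to a number strictly between $1$ and $2$, determined by (12). If $\Delta/\log n\to\infty$, both risks tend to $\kappa_d/2$, the error of noiseless data cut off at the frequency $2$. In this last regime the classical diffraction limit holds for every measurement.

### 4.4 Adaptation to an unknown radius

The sorter depends on $\Delta$. We remove this dependence by selecting the smallest accepted model, following Lepskiĭ [8] and Spokoiny and Willrich [12].

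Let $R_n\ge2$ with $\log R_n=o(\log n)$. Consider the radii $\Delta_j=R_n^{-1}(1+1/\log n)^j$, $j\ge0$, up to the first one exceeding $R_n$. Their number is $J=O(\log^2n)$. For each $j$, run the sorter for $\Delta_jB$ on $\lfloor n/J\rfloor$ photons, with $R=2R_n$ and $\varepsilon=1/(J\log n)$. Put

$$
\hat\jmath=\min\big\{j:\text{ some }\nu\in\mathcal P(\Delta_jB)\text{ is accepted by all }J\text{ sorters}\big\},
$$

and let $\hat\mu$ be such a $\nu$. If there is none, choose $\hat\mu$ arbitrarily.

**Theorem 4.6 (Adaptation).** *Write $s_n(\Delta)$ for the solution of (12) with $M=n$. For every $\gamma\in(0,1)$,*

$$
\sup_{R_n^{-1}\le\Delta\le R_n}\ \sup_{\mu\in\mathcal P(\Delta B)}\ \mathbb E\sup_{|\omega|\le2(1-\gamma)s_n(\Delta)}|\mathcal F\hat\mu(\omega)-\mathcal F\mu(\omega)|\to0.
$$

*Proof.* Take any sequence of admissible pairs $(\Delta,\mu)$, and let $j$ be the first index with $\Delta_j\ge\Delta$. By Proposition 3.5(i), all sorters accept $\mu$ with probability at least $1-1/\log n$. On this event $\hat\jmath\le j$. Thus $\mu$ and $\hat\mu$ both belong to $\mathcal P(\Delta_jB)$ and are accepted by the $j$-th sorter.

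By Proposition 3.5(ii), they are within $2\varepsilon$ in total variation of two elements of $\mathcal P(\Delta_jB)$ whose $\|\cdot\|_*$-distance is at most $1/M$, with $M=n^{1-o(1)}$. Since $(\log M)/\Delta_j\sim(\log n)/\Delta$, we have $s_M(\Delta_j)\sim s_n(\Delta)$. Proposition 4.2(i) with $\gamma/2$ shows that the loss is $o(1)$ on this event. Elsewhere it is at most $2$. ∎

By Theorem 4.3(i), not knowing the radius therefore costs nothing in the leading order of the bandwidth.

## 5 Conclusion and outlook

We have determined the minimax limit of incoherent imaging through a circular aperture over all quantum measurements. In the superresolution regime, optimal detection reduces the photon number of a camera to its square root, up to the factors in Corollary 3.7, and no further. Non-adaptive measurements on single photons suffice, and the same data serve all losses. For a ball, the attainable bandwidth and the Wasserstein risk are given with their leading constants.

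Several questions remain. We have not optimized the polynomial factor $\Lambda$, so our results do not describe the gains inside the transmitted band studied in [4]. The sorter relies on modes with very small occupation, and dark counts or crosstalk will limit the advantage at a level that remains to be quantified. Finally, Theorem 3.2 uses the convexity and central symmetry of the aperture. We do not know whether the same law holds for large objects seen through obstructed apertures or telescope arrays.

## Appendix A. The constant in dimension one

**Proposition A.1.** $\kappa_1=\pi/2$.

*Proof.* There is a bounded real function $H$ with spectrum in $[-1,1]$ and $\int|H-\mathbf 1_{[0,\infty)}|=\pi/2$; see [19]. The function $F=H*\nu$ is the same for all $\nu$ in a fibre. This is clear for $H(\alpha\,\cdot)$ with $\alpha<1$, and it follows for $H$ by dominated convergence. The distribution function $F_\nu$ satisfies $\int|F-F_\nu|\le\pi/2$. For $0<t<1$ put

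$$
Q(t)=\int\big(\mathbf 1\{x\ge0\}-\mathbf 1\{F(x)>t\}\big)dx.
$$

This is nondecreasing, so it agrees almost everywhere with the quantile function of some law $a$. The same formula with $F_\nu$ gives the quantile function $Q_\nu$ of $\nu$. Hence

$$
W_1(a,\nu)=\int_0^1|Q-Q_\nu|\le\int|F-F_\nu|\le\pi/2.
$$

Conversely, let $k$ be a Schwartz probability density with spectrum in $[-\gamma,\gamma]$, where $0<\gamma<1$. For $\theta\in\{0,\pi\}$, let $\nu_\theta$ give the mass $2\pi k(x)$ to each $x\in\theta+2\pi\mathbb Z$. By Poisson summation, these are probability measures whose Fourier transforms agree on $[-(1-\gamma),1-\gamma]$. Their supports are at distance at least $\pi$. After contraction by the factor $1-\gamma$ they lie in one fibre, so $\kappa_1\ge(1-\gamma)\pi/2$. Let $\gamma\downarrow0$. ∎
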